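\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comm}{\mathcal{E}}
\newcommand{\cpt}{\mathcal{C}}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Invasion rates do not decide coexistence among four species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the long-run behavior of interacting species whose growth is subject to environmental shocks.
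With three species or fewer, a generic stochastic Kolmogorov system either converges to a stationary law in which all species are present or sees its smallest density tend to zero, and its invasion rates tell which.
Hening, Nguyen and Schreiber proved this classification and conjectured that it extends to higher dimensions.
We show that it fails with four species.
We give three explicit competitive systems with the same boundary invariant measures and the same nonzero invasion rates which are, respectively, positive recurrent, null recurrent and transient.
Each behavior survives all small perturbations of the coefficients.
In every dimension $n\geq4$, we thus obtain an open set of models with neither stationary coexistence nor extinction.
The outcome is governed by the probability that one of two rivals survives a particular invasion, and we find the two exact thresholds for this probability.
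\end{abstract}

\maketitle

\section{Introduction}

Whether several species can coexist in a fluctuating environment is commonly judged by their \emph{invasion rates}:
one lets some of the species settle in a stationary regime and computes the mean per capita growth rate of an absent species introduced at low density.
This is the basis of modern coexistence theory \citep{Che00}, and general theorems support it.
For instance, all species persist if some fixed positive combination of the invasion rates is positive in every stationary regime with a missing species \citep{SBA11,HN18,Ben18}.

A similar principle holds in evolutionary games.
Building on \citet{Imh05} and \citet{HI09}, \citet{MV16} studied imitation under payoff shocks through the logarithms of the population shares.
In these variables, the drift is given by a noise-adjusted game, and the remaining martingale is negligible against any drift that accumulates linearly in time.
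Conditions for elimination and stability can then be read off the adjusted game.
Invasion rates are precisely the stationary averages of such noise-adjusted growth rates.

It is natural to ask if these averages always suffice.
Their signs do not, as rock-paper-scissors competition shows \citep{ML75}, but in that case their magnitudes settle the matter.
\citet{HNS22} proved that this is true of all generic systems with up to three species.
Their classification shows that:
\begin{enumerate}
\item[(C1)] either the process converges to a stationary law supporting all species, or the smallest density tends to zero almost surely; and
\item[(C2)] the invasion rates determine which of the two occurs.
\end{enumerate}
They conjectured that ``this classification scheme also holds for higher dimensions''.
Recently, \citet{RO26} obtained such a classification, in any dimension, for Lotka--Volterra systems with Volterra--Lyapunov stable interactions.

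In this paper, we disprove the conjecture:
both (C1) and (C2) fail with four species, so the classification cannot be repaired by adding new kinds of boundary attractors to it.
In our example, species $1$ and $2$ coexist until species $3$ invades and turns them into rivals, of which only one remains.
Species $4$ then displaces species $3$, the loser comes back, and the reunited pair displaces species $4$.
Each such lap multiplies the log-density of species $3$ by $7/3$ if species $1$ won the contest, and by $1/3$ otherwise.
If $p$ denotes the probability that species $1$ wins, we show that the system is
\emph{a}) positive recurrent if $p<1/3$;
\emph{b}) null recurrent if $1/3<p<\log3/\log7$; and
\emph{c}) transient if $p>\log3/\log7$.

The two multipliers come from the invasion rates, by averaging:
between invasions, the adjusted drift overwhelms the noise, as in \citet{MV16}.
The contest, however, is decided within a bounded time, during which the noise is not negligible.
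As a result, $p$ can be moved arbitrarily close to $0$ or $1$ without changing any invasion rate.

\subsection{Paper outline}
Section \ref{sec:model} presents the model and the main theorem.
In Section \ref{sec:fluid}, we describe the dynamics on a logarithmic scale, and in Section \ref{sec:contest} we study the probability $p$.
The two are combined in Section \ref{sec:analysis}.
Section \ref{sec:discussion} discusses the scope of the result, and two estimates are proved in the appendix.

\subsection{Notational conventions}
We write $|\cdot|$ for the $\ell^1$ norm, $e_i$ for the canonical basis vectors, and $a^+=\max\{a,0\}$.
Sets of species are written as words, so $13=\{1,3\}$.
The letters $x,y$ (and likewise $X,Y$) are always related by $y_i=\log x_i$.
The positive constants $c,C$ may change from line to line.

\section{The model}
\label{sec:model}

\subsection{Kolmogorov systems and invasion rates}
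A stochastic Kolmogorov system is an equation on $\R_+^n$ of the form
\begin{equation}
\label{eq:K}
dX_i=X_i\left[f_i(X)\,dt+g_i(X)\,dW_i\right],\qquad i=1,\dots,n.
\end{equation}
We take the Wiener processes $W_i$ independent and the coefficients locally Lipschitz, with
\[
c\leq g_i(x)\leq C,\qquad -C(1+|x|)\leq f_i(x)\leq C-cx_i.
\]
These bounds imply the standing Assumptions 2.1 and 2.2 of \citet{HNS22}.
As in that paper, a \emph{$\delta$-perturbation} of \eqref{eq:K} is a system whose coefficients are locally Lipschitz and uniformly within $\delta$ of $f$ and $g$.
By Itô's formula,
\[
dY_i=F_i(X)\,dt+g_i(X)\,dW_i,\qquad F_i=f_i-\tfrac12g_i^2,
\]
and we call $F_i$ the \emph{noise-adjusted growth rate} of species $i$.

A set $I$ of species is a \emph{community} if the face $\{x: x_i>0\iff i\in I\}$ carries an invariant probability measure $\mu_I$.
Its \emph{invasion rates}, or external Lyapunov exponents, are the numbers $\lambda_i(I)=\int F_i\,d\mu_I$ for $i\notin I$.
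The genericity assumption of \citet{HNS22} is that they are nonzero.
We use the following facts (\citealp{HN18}; \citealp[Sec.~3]{HNS22}).
\begin{enumerate}
\item[(F1)] Solutions exist for all time, are unique, and stay in their initial face.
Each $\mu_I$ is unique, and every invariant probability measure is a mixture of the $\mu_I$.
\item[(F2)] $F$ is $\mu_I$-integrable, and $\lambda_i(I)=\int F_i\,d\mu_I$ vanishes for $i\in I$.
\item[(F3)] If $\lambda_i(\varnothing)>0$, then $i$ is a community.
If $i$ and $j$ are two such species and $\lambda_i(j),\lambda_j(i)>0$, then $ij$ is a community.
\end{enumerate}

We also need the classification of nondegenerate diffusions \citep{Bha78,Kha12}.
For interior initial states, let
\[
\zeta_R=\inf\{t\geq0:|Y(t)|\leq R\}.
\]
If, for some $R>0$, $\zeta_R$ is finite (a.s.) from every initial state, the system is \emph{recurrent}: $Y$ visits every nonempty open set at arbitrarily large times.
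Otherwise it is \emph{transient}, and $|Y(t)|\to\infty$ (a.s.) from every initial state.
The system is \emph{positive recurrent} if $\ex\zeta_R<\infty$ from every initial state.
This property does not depend on $R>0$ and is equivalent to the existence of an interior invariant probability measure, to which the law of $X(t)$ then converges.
The remaining recurrent systems are \emph{null recurrent}.

\subsection{A competitive system}
Let $h(s)=1-e^{-s}$ and $H(x)=h(x_1)h(x_2)h(x_3)$.
For $\theta=(\theta_1,\theta_2)\in\R_+^2$, take $g_i=\sqrt2$ and $f_i=F_i+1$, where
\begin{equation}
\label{eq:model}
\begin{aligned}
F_1(x)&=1-x_1-4x_2h(x_3)-\theta_1H(x),\\
F_2(x)&=1-x_2-4x_1h(x_3)-\theta_2H(x),\\
F_3(x)&=1-x_3-13x_4,\\
F_4(x)&=7-5x_1-6x_2-12x_4,
\end{aligned}
\end{equation}
and $F_j(x)=1-x_j$ for $5\leq j\leq n$.
Each $F_i$ is nonincreasing in every variable, so the system is competitive.
By the case $n=3$, we mean the first three equations with $x_4=0$.

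\begin{lemma}
\label{lem:table}
For every $\theta$, the communities $I\subsetneq1234$ and their rates are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccccc}
I&\varnothing&1&2&3&4&12&13&23&14&24\\ \hline
\lambda_1&1&0&1&1&1&0&0&-1&0&1\\
\lambda_2&1&1&0&1&1&0&-1&0&1&0\\
\lambda_3&1&1&1&0&-\frac{79}{12}&1&0&0&-\frac76&-\frac1{12}\\
\lambda_4&7&2&1&7&0&-4&2&1&0&0
\end{array}
\]
The measures $\mu_I$ of these ten communities do not depend on $\theta$.
\end{lemma}

We write $\comm$ for this family of ten sets.

\begin{proof}
The logistic diffusion $dY=(1-X)\,dt+\sqrt2\,dW$ has stationary law $\nu(dy)=\exp(y-e^y)\,dy$.
Under $\nu$, $X$ is exponential with mean $1$ and $h(X)$ has mean $1/2$.
The measures $\mu_{12},\mu_{13},\mu_{23}$ are products of two such laws.
The other columns follow from (F2) and (F3); in particular, the mean of $x_4$ is $7/12$, $1/6$ and $1/12$ under $\mu_4$, $\mu_{14}$ and $\mu_{24}$ respectively.
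Since $H=0$ on all these faces, $\theta$ plays no role.

By (F2), an invariant probability measure on $34$, $134$ or $234$ would give $x_3$ a negative mean, and one on $124$ would give $x_4$ the mean $-1/3$.
It remains to exclude $123$.
On this face, start from $X_1=X_3=1$ and let $d\log\xi=(3/4-\xi)\,dt+\sqrt2\,dW_1$, $\xi(0)=1$.
As long as $(4+\theta_1)X_2\leq1/4$, comparison gives $X_1\geq\xi$, so
\[
Y_2(t)-Y_2(0)\leq\int_0^t\left[1-4\xi h(X_3)\right]ds+\sqrt2\,W_2(t).
\]
The right side does not depend on $Y_2(0)$, and it is asymptotic to $-t/2$ because $\xi$ and $X_3$ are independent ergodic diffusions.
Hence, if $X_2(0)$ is small, there is positive probability that the constraint on $X_2$ never fails and $X_2\to0$.
The system on this face is therefore transient.
\end{proof}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $n\geq4$ and let $b$ be sufficiently large.
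Then the system \eqref{eq:model} is:
\begin{enumerate}
\item positive recurrent if $\theta=(b,0)$;
\item null recurrent if $\theta=(0,0)$;
\item transient, with $\min_iX_i(t)\to0$ \textup(a.s.\textup), if $\theta=(0,b)$.
\end{enumerate}
In each case, there is $\delta>0$ such that the same holds for every $\delta$-perturbation.
\end{theorem}

\begin{remark}
For $n=4$, Lemma \ref{lem:table} shows that the three systems have the same boundary invariant measures and the same nonzero invasion rates, so (C2) fails.
In case (2), there is no interior stationary law, yet the process returns forever to every open set of interior states.
Thus (C1) fails on an open set of systems for every $n\geq4$.
By \citet{HNS22}, four is the smallest possible number of species.
\end{remark}

\subsection{Related stochastic models}
A random choice between outgoing directions is known as \emph{scattering} in the theory of random walks.
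\citet{FIMM91} and \citet{IM93} showed that it enters the classification of walks on two-dimensional complexes and in $\mathbb Z_+^4$, and that it can make null recurrence a noncritical phenomenon; see also \citet{FMM95} and \citet{MM03}.
We owe the mechanism of our example, and the form of its two thresholds, to this work.
Those results concern walks whose transitions are homogeneous on each face, so they do not apply to \eqref{eq:K} or its perturbations.

We also use fluid limits as in queueing theory \citep{Dai95}, and averaging by occupation measures \citep{Kur92}.
Piecewise linear limits of log-densities appear in \citet{DM11}, and heteroclinic cycles that compete within a network in \citet{KS94}.
The first three equations of \eqref{eq:model} are a variant of an example with higher-order interactions in \citet[Fig.~1(vii)]{HNS22}.
For positive results, see also \citet{BRY25} on diffusions in intervals and polygons, and \citet{HS22} on deterministic systems with acyclic invasion graphs.

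\section{The dynamics on a logarithmic scale}
\label{sec:fluid}

From now on, $F$ is given by \eqref{eq:model}, and constants may depend on $n$ and $\theta$.
To treat all perturbations at once, let $\delta\leq1$ and call $Y$ a \emph{$\delta$-process} if it has a deterministic initial state and
\[
dY_i=\left[F_i(X)+\beta_i(t)\right]dt+\sigma_i(t)\,dW_i,\qquad|\beta_i|\leq\delta,\quad|\sigma_i-\sqrt2|\leq\delta,
\]
with $\beta,\sigma$ progressively measurable.
For small $\delta$, interior solutions of a $\delta$-perturbation are $C\delta$-processes.
Conditionally on the past at a finite stopping time, the continuation of a $\delta$-process is again a $\delta$-process, so our estimates can be iterated.

\subsection{Fluid paths}
When $L$ is large, the vector $-Y(Lt)/L$ moves with a velocity given by the table of Lemma \ref{lem:table}.

\begin{definition}
For a Lipschitz path $z\colon[0,T]\to\R_+^n$, let $S(t)=\{i\leq4:z_i(t)=0\}$.
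We call $z$ a \emph{fluid path} if $z_j(t)=(z_j(0)-t)^+$ for $j\geq5$ and, for almost every $t$, either $S(t)=1234$, or
\[
S(t)\in\comm\quad\text{and}\quad\dot z_i(t)=-\lambda_i(S(t))\quad\text{for }i\leq4.
\]
If $n=3$, species $4$ is omitted.
\end{definition}

\begin{proposition}
\label{prop:fluid}
Let $n\geq3$ and $T,\eps>0$.
There exist $\delta,L_0>0$ such that, for all $L\geq L_0$, every $\delta$-process with $|X(0)|\leq L$ and $|Y(0)|\leq TL$ has both of the following properties with probability at least $1-1/L$:
\begin{enumerate}
\item[(a)] some fluid path $z$ satisfies $|Y(Lt)/L+z(t)|<\eps$ for all $t\leq T$;
\item[(b)] every subinterval of $[0,TL]$ of length $\eps L$ contains a time at which $|X|\leq\sqrt L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not.
Then there are $\delta_k\to0$, $L_k\to\infty$ and $\delta_k$-processes $Y^k$ as above for which (a) or (b) fails with probability greater than $1/L_k$.

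\smallskip\noindent\emph{Step 1: removing the martingales.}
Since $F_i\leq7-x_i$, Itô's formula gives $d|X|\leq(C-2c|X|^2)\,dt+dM$ with $d[M]\leq C|X|^2dt$.
By the exponential martingale inequality, outside an event of probability $e^{-c'L_k}$ we have
\begin{equation}
\label{eq:L2}
|X^k(t)|+c\int_0^t|X^k|^2\,ds\leq2L_k+Ct\qquad\text{for all }t\geq0.
\end{equation}

Let $u(y)=\log(x_1+x_2)$, and fix $r_0>0$ such that $F_1,F_2\geq3/4$ whenever $u\leq-r_0$.
For each integer $r\geq1$, choose a $C^2$ function $\phi_r$ that vanishes on $[-r_0,\infty)$, has slope $-1$ on $(-\infty,-r_0-r]$, and satisfies $0\leq\phi_r''\leq2/r$.
Enumerate the following test functions of $y$:
the coordinates $y_i$;
the functions $\phi_r(u)$;
and the functions $\psi(x)$, where $\psi$ runs over a countable subset of $C_c^\infty(\R^n)$ that approximates each element in $C^2$ with supports in a common compact set.

Each test function has bounded gradient in $y$.
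Its martingale part therefore stays within $\pm L_k^{3/4}$ on $[0,TL_k]$, except with probability $2\exp(-c\sqrt{L_k})$, where $c$ depends on the function and on $T$.
If $m_k\to\infty$ slowly enough, \eqref{eq:L2} and the first $m_k$ of these bounds hold together with probability greater than $1-1/L_k$, for large $k$.
We may thus fix, for each large $k$, one sample path that satisfies them all and violates (a) or (b).

Failure of (b) would give $\int_0^{TL_k}|X^k|^2ds\geq\eps L_k^2$, contrary to \eqref{eq:L2}.
So it suffices to show that a subsequence of $z^k(t)=-Y^k(L_kt)/L_k$ converges uniformly to a fluid path.

\smallskip\noindent\emph{Step 2: averaging.}
Uniformly on $[0,T]$,
\[
z^k(t)=z^k(0)-\int_0^tF(X^k(L_ks))\,ds+o(1).
\]
By \eqref{eq:L2}, the integrands are bounded in $L^2[0,T]$, and the occupation measures of $(t,X^k(L_kt))$ have bounded second moments.
Along a subsequence, $z^k$ converges uniformly to some $z$, and these measures converge weakly to a measure $dt\,\pi_t(dx)$.
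Since $F$ grows at most linearly, $z$ is absolutely continuous and $\dot z=-\int F\,d\pi_t$.
Also, $z\geq0$ by \eqref{eq:L2}.

Let $\mathcal L$ be the generator of the unperturbed system on $\R_+^n$.
Dividing Itô's formula for $\psi(X^k)$ by $L_k$ gives $\int_0^t\int\mathcal L\psi\,d\pi_s\,ds=0$ for all $t$.
Hence, for almost every $t$, $\int\mathcal L\psi\,d\pi_t=0$ for all $\psi\in C_c^\infty$.
By Echeverría's theorem \citep[Thm.~4.9.17]{EK86}, a probability measure with this property is invariant.

If $z_i(t)>0$, then $X_i^k(L_k\,\cdot)\to0$ uniformly near $t$.
Thus $\pi_t(x_i=0)=1$ for almost every such $t$.
For $j\geq5$, this gives $\dot z_j=-1$ wherever $z_j>0$, as required.
The first four equations are autonomous, so for almost every $t$ with $S=S(t)\neq1234$, (F1) gives
\[
\dot z_i(t)=-\sum_{I\in\comm,\ I\subseteq S}w_I\lambda_i(I),\qquad i\leq4,
\]
where $w_I=w_I(t)$ is the weight of $\mu_I$ in the corresponding marginal of $\pi_t$.
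Since $\dot z_i=0$ almost everywhere on $\{z_i=0\}$, we may also assume that
\begin{equation}
\label{eq:balance}
\sum_{I}w_I\lambda_i(I)=0\qquad\text{for all }i\in S.
\end{equation}

\smallskip\noindent\emph{Step 3: species $1$ and $2$ are not both absent.}
Suppose that $\min\{z_1,z_2\}$ vanishes somewhere, and let $t_0$ be its first zero.
As $u$ is convex, its Itô correction is nonnegative, so $u(Y^k)$ has drift at least $1/2$ when $u\leq-r_0$.
The drift of $\phi_r(u(Y^k))$ is therefore at most
\[
C/r-\tfrac12\mathbf 1\{u<-r_0-r\}.
\]
This process is nonnegative, and its value at time $L_kt_0$ is $o(L_k)$.
Integrating and passing to the limit on the open set $\{x_1+x_2<e^{-r_0-r}\}$, we get $\int_{t_0}^T\pi_t(x_1=x_2=0)\,dt\leq2CT/r$.
Since $r$ is arbitrary, $w_3(t)=0$ for almost every $t\geq t_0$.

\smallskip\noindent\emph{Step 4: identifying the velocity.}
Call $i\in S$ \emph{forced} if $\lambda_i(I)>0$ for all $I\in\comm$ with $I\subseteq S\setminus\{i\}$.
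By \eqref{eq:balance}, a forced species belongs to every $I$ with $w_I>0$.
If $S\in\comm$, the table shows that all its members are forced, so $w_S=1$.

The other proper subsets of $1234$ cannot occur.
If $S$ is $34$, $134$, $234$ or $124$, the forced species leave only the community $4$, $14$, $24$ or $12$ respectively, and the remaining member of $S$ violates \eqref{eq:balance}.
If $S=123$, species $3$ is forced and $w_3=0$, so $w_{13}+w_{23}=1$.
But \eqref{eq:balance} for $i=1,2$ then gives $w_{23}=w_{13}=0$.
Hence $z$ is a fluid path.
\end{proof}

\subsection{The two loops}
Fluid paths have a common Lipschitz constant.
Say that a quantity \emph{drains} at rate $v$ if it decreases at rate $v$ until it vanishes and then stays at zero.
The table yields four rules:
\begin{enumerate}
\item[(R1)] $\min\{z_1,z_2\}$ drains at rate $1$.
\item[(R2)] While $z_3>0$, both $z_1$ and $z_2$ drain at rate $1$.
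\item[(R3)] While $z_4>0$ (always, if $n=3$), $z_3$ drains at rate $1$.
\item[(R4)] While $z_1=0<z_2$, $z_4$ drains at rate $2$; while $z_2=0<z_1$, it drains at rate $1$.
\end{enumerate}

\begin{lemma}
\label{lem:loops}
Let $n\geq4$ and $a>0$.
A fluid path that starts on the segment from $ae_3$ to $4ae_4$ follows the rest of one of the two polygonal loops
\begin{align*}
\text{loop 1:}\quad&ae_3\xrightarrow{\ 12\ }4ae_4\xrightarrow{\ 13\ }2ae_2\xrightarrow{\ 14\ }\rho_1ae_3,&\rho_1&=7/3,\\
\text{loop 2:}\quad&ae_3\xrightarrow{\ 12\ }4ae_4\xrightarrow{\ 23\ }4ae_1\xrightarrow{\ 24\ }\rho_2ae_3,&\rho_2&=1/3.
\end{align*}
The three segments take times $a,2a,2a$ in loop 1, and $a,4a,4a$ in loop 2.
Moreover, every fluid path defined for long enough meets the ray $\R_+e_3$ by time $C|z(0)|$.
\end{lemma}

\begin{proof}
By (R2), $z_1=z_2=0$ until $z_3$ vanishes, so $S=12$ almost everywhere until the path reaches $4ae_4$.
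Next, while $z_4>0$, (R1) and (R3) give $S\in\{13,23\}$ almost everywhere.
Thus $z_1+z_2$ grows at rate $1$ while $\min\{z_1,z_2\}=0$, and by continuity the same coordinate is positive throughout.
Once $z_4$ vanishes, (R4) keeps it at zero as long as $z_1+z_2>0$, so $S=14$ or $S=24$ almost everywhere.
The vertices and durations follow from the table.

For a general path, $\min\{z_1,z_2\}$ and all $z_j$, $j\geq5$, vanish from time $|z(0)|$ on.
As long as one of $z_1,z_2$ remains positive, $z_4$ drains by (R4), and after that the positive coordinate decreases at rate $1$.
So $z_1=z_2=0$ at some time $O(|z(0)|)$.
The path is then at the origin, or on the segment above with $a=z_3+z_4/4=O(|z(0)|)$.
\end{proof}

\section{The outcome of a contested invasion}
\label{sec:contest}

Proposition \ref{prop:fluid} does not say which loop is taken.
This is decided while species $4$ is very rare, so in this section we take $n=3$.
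Let $D=Y_1-Y_2$, and let $q(y)$ be the probability that $D(t)\to+\infty$ for the unperturbed system started at $y$.

\begin{lemma}
\label{lem:decision}
For every compact $\cpt\subset\R^3$ and $\eps>0$, there exist $\delta,t_0>0$ such that every $\delta$-process started at $y\in\cpt$ satisfies
\begin{align*}
\prob(D(t)\geq t/20\text{ for all }t\geq t_0)&\geq q(y)-\eps,\\
\prob(D(t)\leq-t/20\text{ for all }t\geq t_0)&\geq1-q(y)-\eps.
\end{align*}
Moreover, $q(y)\to1$ as $y_2\to-\infty$ with $y_1,y_3$ fixed.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop:fluid} with horizon $2$ and accuracy $1/100$.
Let
\[
B_1=\{y:|y_1|+|y_3|\leq-y_2/10,\ |x|\leq-y_2\},
\]
call $-y_2$ the \emph{depth} of a point of $B_1$, and define $B_2$ by exchanging species $1$ and $2$.
We first claim that, from a point of $B_1$ of large depth $\ell$,
\begin{equation}
\label{eq:trap}
\prob(D(t)\geq t/10\text{ for all }t\geq0)\geq1-3/\ell.
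\end{equation}

Take $L=\ell$.
The approximating fluid path has $z_1(0),z_3(0)\leq0.11$ and $z_2(0)\geq0.99$.
By (R1), (R3) and $|\dot z_1|,|\dot z_2|\leq1$, we have $z_2-z_1\geq0.77$ throughout, and $z_1=z_3=0$, $z_2(t)\geq0.77+t$ for $t\geq0.11$.
So, with probability at least $1-1/\ell$, the first visit to $B_1$ after time $\ell$ occurs by time $1.01\ell$, has depth at least $3\ell/2$, and $D\geq\ell/2$ until then.

Repeat the argument from this visit.
The successive depths $\ell_k$ grow at least by the factor $3/2$, so the total probability of failure is at most $3/\ell$.
If there is no failure, the $k$-th stage ends before time $1.01\sum_{j\leq k}\ell_j\leq5\ell_k$, and $D\geq\ell_k/2$ during that stage.
This proves \eqref{eq:trap}, and with it the last assertion of the lemma.

Now start in $\cpt$, and take $L$ so large that $|y|\leq L/100$ and $|x|\leq L$ there.
Then $|z(0)|\leq0.02$.
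From time $0.02$ on, $z_3=\min\{z_1,z_2\}=0$ and $z_1+z_2$ grows at rate $1$.
Thus, with probability at least $1-1/L$, the process visits $B_1\cup B_2$ at depth at least $L/2$ during $[L,1.01L]$.
By \eqref{eq:trap} and its counterpart for $B_2$,
\[
\prob(|D(t)|\geq t/20\text{ for all }t\geq3L)\geq1-7/L.
\]

Fix $L$ with $7/L\leq\eps/3$ and $t_0=3L>20$.
Let $Y^0$ be the unperturbed solution with the same initial state and Wiener processes as $Y$.
By Lemma \ref{lem:growth}, $Y^0$ stays in a fixed compact set up to time $t_0$ with high probability, uniformly over $\cpt$.
Since $F$ is locally Lipschitz, Gronwall's lemma gives $\prob(|Y(t_0)-Y^0(t_0)|>1)\leq\eps/3$ for small $\delta$.
So, with probability at least $1-\eps$, both processes satisfy $|D(t)|\geq t/20$ for all $t\geq t_0$, with the same sign of $D$.
The two inequalities follow.
\end{proof}

\begin{proposition}
\label{prop:p}
There is a number $p=p(\theta)$ such that $q(y_1,y_2,y_3)\to p$ as $y_3\to-\infty$, locally uniformly in $(y_1,y_2)$.
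Furthermore,
\[
p(0,0)=\tfrac12,\qquad\lim_{b\to\infty}p(0,b)=1,\qquad\lim_{b\to\infty}p(b,0)=0.
\]
\end{proposition}

\begin{proof}
\emph{Part 1: existence.}
For $R>0$ and $y_3<-R$, let $\tau_R$ be the first time at which $Y_3=-R$.
We compare $Y$ with three independent logistic diffusions $\hat Y$ started at the same point.
The two drifts differ by at most $C(x_1+x_2)x_3$.
By Girsanov's theorem, the relative entropy of the law of $\hat Y$ with respect to that of $Y$, both stopped at $\tau_R$, is at most
\[
C\ex\int_0^{\tau_R}(\hat X_1+\hat X_2)^2\hat X_3^2\,dt
\leq C\sup_t\ex(\hat X_1(t)+\hat X_2(t))^2\cdot\ex\int_0^{\tau_R}\hat X_3^2\,dt.
\]
The drift of $\hat X_i^2$ is $\hat X_i^2(6-2\hat X_i)$.
Hence the supremum is bounded locally uniformly in $(y_1,y_2)$, and the last factor is at most $e^{-2R}/4$.

As $y_3\to-\infty$, $\tau_R\to\infty$ in probability, independently of $(\hat Y_1,\hat Y_2)$.
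The law of this pair at time $\tau_R$ thus tends to $\nu\otimes\nu$ in total variation, locally uniformly in its initial state.
By Pinsker's inequality,
\begin{equation}
\label{eq:TV}
\left\|\operatorname{Law}\big((Y_1,Y_2)(\tau_R)\big)-\nu\otimes\nu\right\|_{\mathrm{TV}}\leq Ce^{-R}+o(1)\qquad\text{as }y_3\to-\infty,
\end{equation}
again locally uniformly.
Since $q(y)=\ex q(Y(\tau_R))$, we get $|q(y)-p_R|\leq Ce^{-R}+o(1)$, where $p_R=\int q(\cdot,\cdot,-R)\,d(\nu\otimes\nu)$.
So $p_R$ is Cauchy as $R\to\infty$, and its limit is the required $p$.

\smallskip\noindent\emph{Part 2: the symmetric case.}
By Lemma \ref{lem:decision}, $D\to\pm\infty$ (a.s.).
If $\theta=(0,0)$, symmetry then gives $q(0,0,y_3)=1/2$.

\smallskip\noindent\emph{Part 3: the limits.}
By symmetry, it suffices to consider $\theta=(0,b)$, for which we write $Y^b$ and $q_b$.
The path of $X_3$ does not depend on $b$, $y_1$ or $y_2$.
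Given this path, and after the noise is subtracted, $(Y_1,-Y_2)$ solves a cooperative ordinary differential equation whose right side is nondecreasing in $b$.
By Kamke's comparison theorem, $Y_1^b(t)$, $-Y_2^b(t)$ and $q_b(y)$ are nondecreasing in each of $y_1$, $-y_2$ and $b$.

Fix $y$.
We claim that $Y_2^b(1)\to-\infty$ (a.s.) as $b\to\infty$.
If not, $Y_2^b(1)$ is bounded below, by monotonicity.
Since $F_2\leq1$, $Y_2^b$ is then bounded below on all of $[0,1]$, uniformly in $b$.
As $X_1^b\geq X_1^0$, the function $H(X^b)$ is bounded away from zero on $[0,1]$.
The term $-bH$ then forces $Y_2^b(1)\to-\infty$, a contradiction.

By the last assertion of Lemma \ref{lem:decision}, it follows that
\[
q_b(y)=\ex q_b(Y^b(1))\geq\ex q_0\big(Y_1^0(1),Y_2^b(1),Y_3(1)\big)\to1.
\]
Finally, $q_b(y)=\ex q_b(Y^b(\tau_R))\geq\ex q_b(Y^0(\tau_R))$ for $y_3<-R$.
Applying \eqref{eq:TV} to $Y^0$, we obtain
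\[
p(0,b)\geq\int q_b(\cdot,\cdot,-R)\,d(\nu\otimes\nu)-Ce^{-R},
\]
with $C$ independent of $b$ and $R$.
Let $b\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Long-term coexistence analysis}
\label{sec:analysis}

We return to $n\geq4$.
In view of Proposition \ref{prop:p}, and since $1/3<1/2<\log3/\log7<1$, Theorem \ref{thm:main} is a special case of the following result.

\begin{theorem}
\label{thm:threshold}
Let $n\geq4$, $\theta\in\R_+^2$ and $p=p(\theta)$.
The system \eqref{eq:model} and all its sufficiently small perturbations are:
\begin{enumerate}
\item positive recurrent if $p<1/3$;
\item null recurrent if $1/3<p<\log3/\log7$;
\item transient, with $\min_iX_i(t)\to0$ \textup(a.s.\textup), if $p>\log3/\log7$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let
\[
m(s)=p\rho_1^s+(1-p)\rho_2^s,\quad\text{so that}\quad m(1)=\tfrac13+2p,\quad m'(0)=p\log7-\log3.
\]
From lap to lap, $\log|Y|$ resembles a random walk with mean step $m'(0)$, and this decides whether the process returns.
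A lap takes a time proportional to $|Y|$, so $m(1)$ decides whether the mean return time is finite.
The null recurrent interval is the gap between the geometric and arithmetic means of the multiplier.
\end{remark}

\subsection{One lap}
For small $\eta>0$, we observe the process in the set
\[
K=\left\{y\in\R^n:\big|\,y+|y|e_3\big|\leq\eta|y|,\ |x|\leq|y|\right\}.
\]

\begin{proposition}
\label{prop:lap}
Let $0<\eps<1/6$.
For every small enough $\eta$, there exist $\delta,L_0>0$ with the following property.
Let $Y$ be a $\delta$-process started at $y\in K$ with $L=|y|\geq L_0$, and let $\tau=\inf\{t\geq L/2:Y(t)\in K\}\wedge10L$.
Then the disjoint events
\[
G_k=\Big\{Y(\tau)\in K,\ \big||Y(\tau)|/L-\rho_k\big|\leq\eps,\ \sup_{t\leq\tau}\min_iY_i(t)\leq-L/4\Big\},\quad k=1,2,
\]
satisfy $\prob(G_1\cup G_2)\geq1-1/L$, $\prob(G_1)\geq p-\eps$ and $\prob(G_2)\geq1-p-\eps$.
\end{proposition}

\begin{proof}
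Let $G$ be the event of Proposition \ref{prop:fluid} with horizon $10$ and accuracy $\eta^3$.
On $G$, the fluid path starts within $2\eta$ of $e_3$.
By (R2), at time $2\eta$ it lies on the initial segment of Lemma \ref{lem:loops}, with $a=1+O(\eta)$.
It then completes some loop $k$, at a time $t_*$ equal to $5+O(\eta)$ or $9+O(\eta)$.

By property (b), there is a time in $[L(t_*-\eta^3),Lt_*]$ at which $|X|\leq\sqrt L$.
At that time $Y/L=-\rho_kae_3+O(\eta^3)$, so $Y\in K$ and $\tau\leq Lt_*$.
On $[1/2,t_*]$, the fluid path is within $O(\eta)$ of $\R_+e_3$ only at times $t_*-O(\eta)$.
Hence $|Y(\tau)|/L=\rho_k+O(\eta)$.
Also, $\max_iz_i\geq4a/13$ along both loops, and $4/13>1/4$.
Thus, for small $\eta$, $G$ implies $G_k$ when loop $k$ is taken.
This proves the first bound.

On $G$, we also have the following three facts.
First, at time $L/2$,
\begin{equation}
\label{eq:mid}
|Y_1|,|Y_2|\leq L/100,\qquad-0.6L\leq Y_3\leq-0.4L.
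\end{equation}
Second, $X_4\leq e^{-L}$ on $[L/2,2L]$.
Third, $D(2L)=Y_1(2L)-Y_2(2L)$ is positive for loop 1 and negative for loop 2.

Let $Y'(t)$ equal $(Y_1,Y_2,Y_3)(L/2+t)$ until $13X_4(L/2+t)\geq\delta$ for the first time, and let it follow the unperturbed three-species equation afterwards.
Conditionally on the past at time $L/2$, $Y'$ is a three-species $2\delta$-process.
On $G$, the switch does not occur by time $3L/2$ if $L$ is large.

Put $\eps'=\eps/4$, and let $\cpt\subset\R^2$ be the compact set that Lemma \ref{lem:tight} provides for $\eps'$.
By Proposition \ref{prop:p}, we can fix $R$, large enough for that lemma, such that $|q-p|\leq\eps'$ on $\cpt\times\{-R\}$.
Apply Lemma \ref{lem:decision} to this set and $\eps'$, decrease $\delta$ so that both lemmas cover $2\delta$-processes, and then take $L\geq2t_0$ large.

Given \eqref{eq:mid}, $Y'$ reaches $\cpt\times\{-R\}$ by time $L$ with probability at least $1-\eps'$.
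So $Y_1'-Y_2'$ is positive at time $3L/2$ with conditional probability at least $p-3\eps'$, and negative with conditional probability at least $1-p-3\eps'$.
Intersecting with $G$ gives $\prob(G_1)\geq p-3\eps'-2/L$ and $\prob(G_2)\geq1-p-3\eps'-2/L$, as required.
\end{proof}

\begin{lemma}
\label{lem:return}
There is a constant $T_0\geq10$ with the following property.
For every small enough $\eta$, there exist $\delta,L_0>0$ such that every $\delta$-process with $L=|Y(0)|\geq L_0$ reaches $K\cup\{y:|y|\leq\eta L\}$ by time $T_0L$ with probability at least $1-C/L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:growth}, with probability at least $1-C/L$, the first time at which $|X|\leq L$ is at most $L$, and $|Y|\leq C_0L$ at that time.
From there, apply Proposition \ref{prop:fluid} with accuracy $\eta^3$ and a large horizon that depends only on $C_0$ and the constant of Lemma \ref{lem:loops}.
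By that lemma and property (b), there is a time within the horizon at which $|X|\leq\sqrt L$ and $Y/L=-ae_3+O(\eta^3)$ for some $a\geq0$.
If $a\leq\eta/2$, then $|Y|\leq\eta L$; otherwise, $Y\in K$.
\end{proof}

\subsection{Recurrence and transience}
We now cut the trajectory into steps.
From $y\in K$, a step is the lap of Proposition \ref{prop:lap}, and it \emph{succeeds} on $G_1\cup G_2$.
From $y\notin K$, a step succeeds and ends when the target of Lemma \ref{lem:return} is reached; failing that, it ends at time $T_0|y|$.
Let $\xi_0=Y(0),\xi_1,\dots$ be the states between steps.
For small $\delta$ and $|y|\geq L_0$, a step from $y$ fails with probability at most $C/|y|$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
In each part, we choose $\eps$ first, then $\eta$, and then $\delta$ and $L_0\geq1$.

\smallskip\noindent\emph{Part 1: if $s>0$ and $m(s)<1$, then $\ex\zeta_{L_0}^s<\infty$ from every initial state.}
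By Lemma \ref{lem:growth}, there is $A\geq1$, independent of $\eta$ and $\delta$, such that $\ex|\xi_1|^{2s}\leq A^2L^{2s}$ whenever $L=|\xi_0|\geq1$.
Define
\[
V(y)=|y|^s\quad\text{if }y\in K,\qquad V(y)=4A|y|^s\quad\text{if }y\notin K.
\]
Choose $\eps$ such that $m_\eps=(p+\eps)(\rho_1+\eps)^s+(1-p+\eps)(\rho_2+\eps)^s<1$, and $\eta$ small with $\eta^s\leq1/4$.
By the Cauchy--Schwarz inequality, a failed step contributes $O(L^{s-1/2})$ to $\ex V(\xi_1)$.
Therefore,
\[
\ex V(\xi_1)\leq O(L^{s-1/2})+
\begin{cases}
m_\eps L^s&\text{if }\xi_0\in K,\\
AL^s+4A\eta^sL^s&\text{if }\xi_0\notin K.
\end{cases}
\]
For large $L_0$, this gives $\ex V(\xi_1)\leq\kappa V(\xi_0)$ whenever $|\xi_0|>L_0$, with a fixed $\kappa<1$.

Let $N$ be the first index with $|\xi_N|\leq L_0$.
By iteration, $\ex[|\xi_k|^s;k<N]\leq\kappa^kV(\xi_0)$, and in particular $N<\infty$ (a.s.).
Since $\zeta_{L_0}\leq T_0\sum_{k<N}|\xi_k|$, the claim follows from subadditivity if $s\leq1$, and from Minkowski's inequality if $s>1$.

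\smallskip\noindent\emph{Part 2: if $s>0$ and $m(s)>1$, then $\ex\zeta_R^s=\infty$ whenever $R\geq L_0$, $\xi_0\in K$ and $|\xi_0|>4R$.}
For small $\eps$, there is $\kappa>1$ such that $\ex[|\xi_1|^s;G_1\cup G_2]\geq\kappa|\xi_0|^s$.
With $U(y)=(|y|^s-(4R)^s)^+$, we obtain
\[
\ex[U(\xi_1);G_1\cup G_2]\geq\kappa|\xi_0|^s-(4R)^s\geq\kappa U(\xi_0).
\]
Let $A_k$ be the event that the first $k$ steps are successful laps, each starting from a state of norm greater than $4R$.
Since $U$ vanishes on $\{|y|\leq4R\}$, iteration gives $\ex[U(\xi_k);A_k]\geq\kappa^kU(\xi_0)$.
On $A_k$, we have $|Y|>R$ during all $k$ laps, and the last one lasts at least $|\xi_{k-1}|/2\geq|\xi_k|/6$.
Hence $\ex\zeta_R^s\geq6^{-s}\kappa^kU(\xi_0)$ for every $k\geq1$, and the claim follows.

\smallskip\noindent\emph{Part 3: the recurrent cases.}
If $p<1/3$, then $m(1)<1$, and Part 1 gives positive recurrence.
If $1/3<p<\log3/\log7$, then $m'(0)<0$, so $m(s)<1$ for some $s>0$ and Part 1 gives recurrence.
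As $m(1)>1$, Part 2 excludes positive recurrence.

\smallskip\noindent\emph{Part 4: the transient case.}
If $p>\log3/\log7$, there is $s\in(0,1)$ with $m(-s)<1$.
For small $\eps$ and large $L_0$, every lap from $\xi_0\in K$ with $|\xi_0|>L_0$ satisfies
\[
\ex[|\xi_1|^{-s};G_1\cup G_2]+\prob(\text{the lap fails})\leq|\xi_0|^{-s},
\]
because the second term is at most $1/|\xi_0|$.
So $|\xi_k|^{-s}$ is a supermartingale if we freeze it at the value $1$ after a failure and stop it when $|\xi_k|\leq L_0$.
With probability at least $1-(L_0/|\xi_0|)^s$, all laps therefore succeed and all $|\xi_k|$ exceed $L_0$.
Each lap then lasts at least $L_0/2$, and $|Y(t)|\geq L_0/4$ for all $t$.
The system is thus transient, and $|Y(t)|\to\infty$ (a.s.).

It remains to show that $\min_iY_i\to-\infty$.
Let $R>L_0$, and start from any state of norm greater than $R$.
Until $\xi_k\in K$ or $|\xi_k|\leq R$, each successful step multiplies the norm by at most $\eta\leq1/2$.
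This stage therefore ends after finitely many steps unless one of them fails, and the probability of a failure is at most $2C/R$.
If it ends in $K$ with norm greater than $R$, all later laps succeed and start from norms greater than $L_0$, except with probability $(L_0/R)^s$.
In that case $\min_iY_i\leq-|\xi_k|/4$ during the lap from $\xi_k$, and $|\xi_k|\to\infty$.
By the Markov property at time $t$, for any initial state,
\[
\prob\left(\min\nolimits_iY_i\not\to-\infty\right)\leq\prob\left(\inf\nolimits_{t'\geq t}|Y(t')|\leq R\right)+2C/R+(L_0/R)^s.
\]
Letting $t\to\infty$ and then $R\to\infty$ completes the proof.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Finer invasion statistics}
One might try to rescue (C2) by recording more about each community, such as the variance or the large deviations of an invader's growth.
This cannot work.
Replacing $H$ by $(H-\eps)^+$ is a small perturbation of \eqref{eq:model}, so for small $\eps$ it preserves all three conclusions of Theorem \ref{thm:main}.
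The three resulting four-species systems have identical coefficients wherever $\min\{x_1,x_2,x_3\}\leq\eps$.
This set is a neighborhood of the support of every boundary invariant probability measure.
Hence no criterion that inspects only arbitrarily small neighborhoods of these supports can decide coexistence.
The missing information lies in the face $123$, which carries no stationary law.

\subsection{What remains of the classification}
By (F1), the number of ergodic measures is finite in every dimension, and our results do not affect this part of the picture.
What fails is the dichotomy between stationary coexistence and extinction, and its determination by invasion rates.

We have not treated the two threshold values of $p$, and we do not claim a classification of all four-species systems.
Our example also uses a higher-order interaction, in which species $3$ changes the strength of competition between species $1$ and $2$.
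Whether null recurrence occurs for an open set of Lotka--Volterra systems is a separate question that we leave open.

\appendix
\section{Auxiliary stochastic estimates}

The first estimate bounds the growth of $|Y|$ from an arbitrary state.
The second shows that species $1$ and $2$ have moderate densities when species $3$ arrives.

\begin{lemma}
\label{lem:growth}
Let $n\geq3$, $L\geq1$, and let $Y$ be a $\delta$-process with $|Y(0)|\leq L$.
For all $s,T>0$, we have $\ex\sup_{t\leq TL}|Y(t)|^s\leq C_{s,T}L^s$.
Moreover, with probability at least $1-C/L$,
\[
\sup_{t\leq L}|Y(t)|+\int_0^L|X|\,dt\leq C_0L.
\]
The constants are uniform over $\delta\leq1$.
\end{lemma}

\begin{proof}
Since $F_i\leq7-x_i$, Itô's formula gives $d\log(1+X_i)\leq(C-X_i)\,dt+dM_i$ with $d[M_i]\leq C\,dt$.
This bounds $\int X_i\,dt$, and hence also $\int|F(X)|\,dt$.
We obtain
\[
\sup_{t'\leq t}|Y(t')|+\int_0^t|X|\,dt'\leq C\left(L+t+M^*(t)\right),
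\]
where $M^*$ is the running maximum of the absolute values of the $M_i$ and of the martingale parts of the $Y_i$.
By the Burkholder--Davis--Gundy inequality, $\ex M^*(t)^s\leq C_st^{s/2}$.
This gives the first claim, and the case $s=2$ gives $\prob(M^*(L)>L)\leq C/L$.
\end{proof}

\begin{lemma}
\label{lem:tight}
Let $n=3$ and $\eps>0$, and let $\tau_R$ be the first time at which $Y_3=-R$.
There exist a compact set $\cpt\subset\R^2$ and $\delta,R_0>0$ such that, for every $R\geq R_0$ and all large $L$ \textup(depending on $R$\textup), every $\delta$-process whose initial state satisfies \eqref{eq:mid} has
\[
\prob\left(\tau_R\leq L\text{ and }(Y_1,Y_2)(\tau_R)\in\cpt\right)\geq1-\eps.
\]
\end{lemma}

\begin{proof}
For large $R_0$ and small $\delta$, the drift of $Y_3$ is at least $3/4$ before $\tau_R$.
So $\tau_R$ is finite (a.s.), and $\prob(\tau_R>L)\to0$ uniformly as $L\to\infty$.

Let $\gamma>0$ be a small constant, and let $\tau'$ be the minimum of $\tau_R$ and the first time at which $(X_1+X_2)X_3\geq\gamma$.
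Before $\tau'$, the drifts of $Y_1,Y_2,Y_3$ differ from $1-X_1$, $1-X_2$ and $1$ by $O(\omega)$, where $\omega=\gamma+e^{-R}+\delta$.
Set
\[
\Phi=\sum_{i=1}^2\big(X_i+X_i^{-1/2}\big),\qquad Q=X_3^{1/10}.
\]
By Itô's formula, the drift of $Q$ is $(0.11+O(\omega))Q$, and that of $\Phi$ is
\[
\sum_{i=1}^2\Big(2X_i-X_i^2-\tfrac14X_i^{-1/2}+\tfrac12X_i^{1/2}\Big)+O(\omega)\Phi.
\]
For small $\omega$, the former lies between $Q/10$ and $Q/5$, and the latter is at most $C_1-\Phi/5$ for an absolute constant $C_1$.
Since $\Phi$ and $Q$ have zero covariation, $(\Phi-10C_1)Q$ is a local supermartingale up to $\tau'$.
It is bounded below, and $\Phi(0)Q(0)\leq4e^{-0.03L}$.
For large $L$, Fatou's lemma thus gives
\[
\ex\left[\Phi(\tau')Q(\tau')\right]\leq11C_1e^{-R/10}.
\]

On $\{\tau'<\tau_R\}$, we have $\Phi(\tau')Q(\tau')\geq\gamma$, so this event has probability at most $11C_1e^{-R/10}/\gamma$.
This is less than $\eps/3$ if $R_0$ is large.
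On $\{\tau'=\tau_R\}$, we have $Q(\tau')=e^{-R/10}$, so $\ex[\Phi(\tau_R);\tau'=\tau_R]\leq11C_1$.
By Markov's inequality, the compact set $\cpt=\{(y_1,y_2):\Phi\leq33C_1/\eps\}$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bakhtin et~al.(2025)]{BRY25}
Y.~Bakhtin, R.~Raquépas and L.-S.~Young, 2025: Random attractors and nonergodic attractors for diffusions with degeneracies. arXiv:2508.20968.

\bibitem[Benaïm(2018)]{Ben18}
M.~Benaïm, 2018: Stochastic persistence. arXiv:1806.08450.

\bibitem[Bhattacharya(1978)]{Bha78}
R.~N.~Bhattacharya, 1978: Criteria for recurrence and existence of invariant measures for multidimensional diffusions. \emph{Ann. Probab.} 6, 541--553.

\bibitem[Chesson(2000)]{Che00}
P.~Chesson, 2000: Mechanisms of maintenance of species diversity. \emph{Annu. Rev. Ecol. Syst.} 31, 343--366.

\bibitem[Dai(1995)]{Dai95}
J.~G.~Dai, 1995: On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} 5, 49--77.

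\bibitem[Durrett and Mayberry(2011)]{DM11}
R.~Durrett and J.~Mayberry, 2011: Traveling waves of selective sweeps. \emph{Ann. Appl. Probab.} 21, 699--744.

\bibitem[Ethier and Kurtz(1986)]{EK86}
S.~N.~Ethier and T.~G.~Kurtz, 1986: \emph{Markov Processes: Characterization and Convergence}. Wiley.

\bibitem[Fayolle et~al.(1991)]{FIMM91}
G.~Fayolle, I.~A.~Ignatyuk, V.~A.~Malyshev and M.~V.~Menshikov, 1991: Random walks in two-dimensional complexes. \emph{Queueing Systems} 9, 269--300.

\bibitem[Fayolle et~al.(1995)]{FMM95}
G.~Fayolle, V.~A.~Malyshev and M.~V.~Menshikov, 1995: \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press.

\bibitem[Hening and Nguyen(2018)]{HN18}
A.~Hening and D.~H.~Nguyen, 2018: Coexistence and extinction for stochastic Kolmogorov systems. \emph{Ann. Appl. Probab.} 28, 1893--1942.

\bibitem[Hening et~al.(2022)]{HNS22}
A.~Hening, D.~H.~Nguyen and S.~J.~Schreiber, 2022: A classification of the dynamics of three-dimensional stochastic ecological systems. \emph{Ann. Appl. Probab.} 32, 893--931. arXiv:2004.00535.

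\bibitem[Hofbauer and Imhof(2009)]{HI09}
J.~Hofbauer and L.~A.~Imhof, 2009: Time averages, recurrence and transience in the stochastic replicator dynamics. \emph{Ann. Appl. Probab.} 19, 1347--1368.

\bibitem[Hofbauer and Schreiber(2022)]{HS22}
J.~Hofbauer and S.~J.~Schreiber, 2022: Permanence via invasion graphs: incorporating community assembly into modern coexistence theory. \emph{J. Math. Biol.} 85, 54.

\bibitem[Ignatyuk and Malyshev(1993)]{IM93}
I.~A.~Ignatyuk and V.~A.~Malyshev, 1993: Classification of random walks in $\mathbb Z_+^4$. \emph{Selecta Math.} 12, 129--194.

\bibitem[Imhof(2005)]{Imh05}
L.~A.~Imhof, 2005: The long-run behavior of the stochastic replicator dynamics. \emph{Ann. Appl. Probab.} 15, 1019--1045.

\bibitem[Khasminskii(2012)]{Kha12}
R.~Khasminskii, 2012: \emph{Stochastic Stability of Differential Equations}, 2nd ed. Springer.

\bibitem[Kirk and Silber(1994)]{KS94}
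V.~Kirk and M.~Silber, 1994: A competition between heteroclinic cycles. \emph{Nonlinearity} 7, 1605--1621.

\bibitem[Kurtz(1992)]{Kur92}
T.~G.~Kurtz, 1992: Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic Analysis}, Springer, 186--209.

\bibitem[MacPhee and Menshikov(2003)]{MM03}
I.~M.~MacPhee and M.~V.~Menshikov, 2003: Critical random walks on two-dimensional complexes with applications to polling systems. \emph{Ann. Appl. Probab.} 13, 1399--1422.

\bibitem[May and Leonard(1975)]{ML75}
R.~M.~May and W.~J.~Leonard, 1975: Nonlinear aspects of competition between three species. \emph{SIAM J. Appl. Math.} 29, 243--253.

\bibitem[Mertikopoulos and Viossat(2016)]{MV16}
P.~Mertikopoulos and Y.~Viossat, 2016: Imitation dynamics with payoff shocks. \emph{Int. J. Game Theory} 45, 291--320.

\bibitem[Ramirez Osorio(2026)]{RO26}
J.~Ramirez Osorio, 2026: Coexistence and extinction in stochastic Lotka--Volterra systems with Volterra--Lyapunov stable interactions. arXiv:2610.28174.

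\bibitem[Schreiber et~al.(2011)]{SBA11}
S.~J.~Schreiber, M.~Benaïm and K.~A.~S.~Atchadé, 2011: Persistence in fluctuating environments. \emph{J. Math. Biol.} 62, 655--683.

\end{thebibliography}

\end{document}
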